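\documentclass{amsart}
\usepackage{amssymb}
\title{Winning strategies for selective separability and fan tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{{\bf Definition}}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{proposition}[theorem]{{\bf Proposition}}

\newcommand{\gone}{{\sf G}_1}
\newcommand{\gfin}{{\sf G}_{fin}}
\newcommand{\open}{\mathcal{O}}
\newcommand{\dense}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\subjclass[2020]{54D65, 91A44, 54D20, 03E05}
\keywords{Selective separability, countable fan tightness, Menger game, Markov strategy, product, topological group, length of a game}

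\begin{document}
\begin{abstract}
We show that TWO has a winning strategy in the selective separability game on a space if, and only if, TWO has one in the Menger game on the set of its non-dense subsets. There is a parallel result for the fan tightness game, and both properties are preserved by countable products. We then realize the $\omega$-cover game of any infinite ${\sf T}_1$-space of size at most $\mathfrak c$ as the selective separability game of a zero-dimensional space. This gives a negative answer to Gruenhage's question whether a winning strategy for selective separability can always be replaced by a Markov strategy. For topological groups the answer is positive. Finally, the countably infinite ordinals that occur as the least length of these games won by TWO are exactly the additively indecomposable ones. All results are theorems of {\sf ZFC}.
\end{abstract}
\maketitle

Let $\cA$ be a family of sets and let $\alpha$ be an ordinal. The game $\gfin^{\alpha}(\cA,\cA)$ has an inning for each $\xi<\alpha$, in which ONE offers a set $A_\xi\in\cA$ and TWO keeps a finite $F_\xi\subseteq A_\xi$. TWO is the winner when $\bigcup_{\xi<\alpha}F_\xi\in\cA$. Requiring each $F_\xi$ to be a singleton gives $\gone^{\alpha}(\cA,\cA)$. We use four families attached to a space: the family $\dense$ of dense sets; for a non-isolated point $x$, the family $\Omega_x$ of sets $A$ with $x\in\overline{A}\setminus A$; the family $\open$ of open covers; and the family $\Omega$ of $\omega$-covers. An $\omega$-cover is a family of proper open subsets such that each finite set lies in one of them. The games $\gfin^\omega(\dense,\dense)$, $\gfin^\omega(\Omega_x,\Omega_x)$ and $\gfin^\omega(\open,\open)$ are the \emph{selective separability game}, the \emph{fan tightness game} and the \emph{Menger game}.

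On a ${\sf T}_3$-space, TWO has a winning strategy in $\gone^\omega(\dense,\dense)$ exactly when the $\pi$-weight is countable \cite{BJ,COC6}. Finite selections are less well understood. In \cite{Sch} Scheepers treats them for function spaces and asks for a characterization of the spaces on which TWO has a winning strategy in $\gfin^\alpha(\dense,\dense)$. For $\alpha=\omega$ these are the ${\sf SS}^+$ spaces of Barman and Dow \cite{BD1}. A strategy of TWO is \emph{Markov} if it uses only the number of the inning and ONE's current move. Barman and Dow \cite{BD2} proved that on a \emph{countable} ${\sf SS}^+$ space TWO has a winning Markov strategy, and that the product of two \emph{countable} ${\sf SS}^+$ spaces is ${\sf SS}^+$. Gruenhage asked whether TWO has a winning Markov strategy on every ${\sf SS}^+$ space. Partial results on this question are in \cite{C2} and \cite{CO}.

In Section 1 we address Scheepers' problem, by a dual game for arbitrary $\alpha$ and by a structural condition for $\alpha=\omega$. In Section 2 we deduce that every countable product of ${\sf SS}^+$ spaces is ${\sf SS}^+$. Section 3 contains a construction that converts games on $\omega$-covers into games on dense sets. With it we answer Gruenhage's question negatively in Section 4; in our example no bounded memory of ONE's moves is enough. Section 5 shows that no topological group is a counterexample. In Section 6 we answer another question from \cite{Sch} by determining the countable ordinals that are the least length of a tightness game won by TWO. We do the same for $\gfin^\alpha(\dense,\dense)$. Zero-dimensional spaces and topological groups are assumed to be Hausdorff.

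\section{Winning strategies of TWO and the Menger game}

In this section $S$ is a set, and $\cA$ is a family of subsets of $S$ which is closed under supersets, with $S\in\cA$ and $\emptyset\notin\cA$. This covers $\dense$, with $S=X$, and $\Omega_x$, with $S=X\setminus\{x\}$. Identify $\cP(S)$ with the compact space ${}^S2$, and give
\[
 \cI=\cI(\cA)=\cP(S)\setminus\cA
\]
the subspace topology. A family is \emph{hereditary} if it is closed under subsets. We use two observations.
\begin{itemize}
\item[(K1)] If $\cK\subseteq\cI$ is compact and $A\in\cA$, then some finite subset of $A$ is not in $\cK$. Indeed, $A$ lies in the closure of the set of its finite subsets.
\item[(K2)] Each compact $\cK\subseteq\cI$ is contained in a compact hereditary subset of $\cI$, namely the image of $\cK\times\cP(S)$ under intersection.
\end{itemize}

\begin{definition}
In inning $\xi<\alpha$ of the game ${\sf K}^\alpha(\cA)$, ONE chooses a compact hereditary $\cK_\xi\subseteq\cI$, and TWO chooses a finite $F_\xi\subseteq S$ with $F_\xi\notin\cK_\xi$. ONE wins if $\bigcup_{\xi<\alpha}F_\xi\in\cA$.
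\end{definition}

For $\cA=\dense$ this is a finite-selection relative of the point-picking game of \cite{BJ}. ONE's moves are closely related to the compactlike families of \cite{BD2}. The following argument is modelled on Galvin's duality theorem \cite{Ga}.

\begin{theorem}\label{dual}
For each ordinal $\alpha$, TWO has a winning strategy in $\gfin^\alpha(\cA,\cA)$ if, and only if, ONE has a winning strategy in ${\sf K}^\alpha(\cA)$.
\end{theorem}
\begin{proof}
Suppose ONE has a winning strategy in ${\sf K}^\alpha(\cA)$. When offered $A_\xi$, TWO obtains $\cK_\xi$ from that strategy, uses (K1) to choose a finite $F_\xi\subseteq A_\xi$ outside $\cK_\xi$, and plays $F_\xi$ in both games. This wins $\gfin^\alpha(\cA,\cA)$.

Conversely, let $\sigma$ be a winning strategy of TWO. For a sequence $p$ of members of $\cA$ of length less than $\alpha$, put
\begin{equation}\label{Kp}
 \cK_p=\{B\subseteq S:\ \sigma(p\cat A)\not\subseteq B\text{ for every }A\in\cA\}.
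\end{equation}
This family is hereditary. It is closed because the values of $\sigma$ are finite, and it is contained in $\cI$ because $\sigma(p\cat A)\subseteq A$. In ${\sf K}^\alpha(\cA)$ let ONE keep an auxiliary sequence $p_\xi=(A_\eta:\eta<\xi)$ and play $\cK_{p_\xi}$. Given the reply $F_\xi\notin\cK_{p_\xi}$, ONE chooses $A_\xi$ with $\sigma(p_\xi\cat A_\xi)\subseteq F_\xi$. Then $\bigcup_\xi F_\xi$ contains the outcome of a $\sigma$-play, so it belongs to $\cA$.
\end{proof}

\begin{theorem}\label{char}
The following are equivalent:
\begin{enumerate}
\item TWO has a winning strategy in $\gfin^\omega(\cA,\cA)$.
\item There are $\sigma$-compact sets $\cS_F\subseteq\cI$, for $F\subseteq S$ finite, such that each $B\in\cI$ belongs to $\cS_F$ for some finite $F\subseteq B$.
\item TWO has a winning strategy in the Menger game on the space $\cI$.
\end{enumerate}
\end{theorem}
\begin{proof}
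$(1)\Rightarrow(2)$: Let $\sigma$ be a winning strategy. We assign positions $p(s)$ to some finite sequences $s$ of finite subsets of $S$. Put $p(\emptyset)=\emptyset$. If $p(s)$ is defined and $G=\sigma(p(s)\cat A)$ for some $A\in\cA$, fix one such $A$ and put $p(s\cat G)=p(s)\cat A$. With the notation \eqref{Kp}, let
\[
 \cS_F=\bigcup\{\cK_{p(s)}:\ p(s)\text{ is defined and each term of $s$ is a subset of }F\}.
\]
This is a countable union of compact subsets of $\cI$. Suppose $B\notin\cS_F$ for all finite $F\subseteq B$. If $p(s)$ is defined and the terms of $s$ are subsets of $B$, then $B\notin\cK_{p(s)}$, so $p(s\cat G)$ is defined for some $G\subseteq B$. By recursion we get a $\sigma$-play in which all moves of TWO are subsets of $B$. Hence $B\in\cA$.

$(2)\Rightarrow(3)$: By (K2) choose compact hereditary $\cK_{F,m}\subseteq\cI$ with $\cS_F\subseteq\bigcup_{m<\omega}\cK_{F,m}$. TWO builds finite sets $\emptyset=E_0\subseteq E_1\subseteq\cdots$. In inning $n$ consider the compact hereditary set
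\[
 \cK^n=\bigcup\{\cK_{F,m}:\ F\subseteq E_n,\ m\le n\}.
\]
Cover $\cK^n$ by finitely many basic clopen subsets of $\cP(S)$, each of whose traces on $\cI$ lies in a member of ONE's cover. TWO plays these members, and lets $E_{n+1}\supseteq E_n$ contain the coordinates on which the basic sets depend. Thus TWO's move covers every $B\in\cI$ with $B\cap E_{n+1}\in\cK^n$.

Put $E=\bigcup_nE_n$ and let $B\in\cI$. Applying (2) to $B\cap E$, find a finite $F\subseteq E$ and an $m$ with $B\cap E\in\cK_{F,m}$. For large $n$ we have $\cK_{F,m}\subseteq\cK^n$, and then $B\cap E_{n+1}\in\cK^n$. So $B$ is covered.

$(3)\Rightarrow(1)$: For $a\in S$ let $W_a=\{B\in\cI:a\notin B\}$. If $A\in\cA$, then $\{W_a:a\in A\}$ is an open cover of $\cI$. TWO submits this cover to the Menger strategy and plays a finite subset of $A$ indexing the reply. The set of all points played by TWO belongs to none of the selected sets $W_a$. These sets cover $\cI$, so it is in $\cA$.
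\end{proof}

For comparison we record the Markov case. For countable spaces see \cite{BD2} and \cite{CU}.

\begin{proposition}\label{markov}
TWO has a winning Markov strategy in $\gfin^\omega(\cA,\cA)$ if, and only if, $\cI$ is $\sigma$-compact.
\end{proposition}
\begin{proof}
If $\sigma$ is such a strategy, then the sets $\{B:\sigma(A,n)\not\subseteq B\text{ for every }A\in\cA\}$, $n<\omega$, are compact subsets of $\cI$. A set $B$ belonging to none of them contains the outcome of a $\sigma$-play, and so is in $\cA$. Conversely, let $\cI=\bigcup_n\cK_n$, where by (K2) each $\cK_n$ is compact and hereditary. By (K1) TWO can choose in inning $n$ a finite set outside $\cK_n$, and this wins.
\end{proof}

When $S$ is countable there are only countably many sets $\cS_F$ in Theorem \ref{char}, and we recover the theorem of Barman and Dow on Markov strategies.

\section{Products}

Dias and Scheepers \cite{DS} developed a general product theory for selection games, which includes the versions of the next theorem for $\gone^\omega$ and two factors. Part (1) for two countable factors is due to Barman and Dow \cite{BD2}.

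\begin{theorem}\label{product}
Let $X=\prod_{i<\kappa}X_i$, where $0<\kappa\le\omega$ and the spaces $X_i$ are nonempty.
\begin{enumerate}
\item If TWO has a winning strategy in $\gfin^\omega(\dense,\dense)$ on each $X_i$, then TWO has one on $X$.
\item If $x=(x_i:i<\kappa)$ and TWO has a winning strategy in $\gfin^\omega(\Omega_{x_i},\Omega_{x_i})$ on each $X_i$, then TWO has one in $\gfin^\omega(\Omega_x,\Omega_x)$ on $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1) let $\cI_i$ and $\cI$ be the families of non-dense subsets of $X_i$ and of $X$. In case (2) let them be the families of sets whose closures omit $x_i$ and $x$. Write $\pi_i$ for the projections. In both cases the definition of the product topology shows that $B\in\cI$ exactly when
\begin{equation}\label{box}
 B\subseteq\bigcup_{i<n}\pi_i^{-1}[B_i]
\end{equation}
for some finite $n\le\kappa$ and some $B_i\in\cI_i$, $i<n$.

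Let the sets $\cS^i_G$ witness Theorem \ref{char}(2) for $\cI_i$. For finite $F\subseteq X$ let $\mathcal T^i_F$ be the union of the finitely many sets $\cS^i_G$ with $G\subseteq\pi_i[F]$. Let $\cS_F$ consist of the sets $B$ that satisfy \eqref{box} for some $n$ and some $B_i\in\mathcal T^i_F$. For fixed $n$ these sets form the image of $\cP(X)\times\prod_{i<n}\mathcal T^i_F$ under the continuous map
\[
 (P,B_0,\dots,B_{n-1})\mapsto P\cap\bigcup_{i<n}\pi_i^{-1}[B_i].
\]
So $\cS_F$ is a $\sigma$-compact subset of $\cI$.

Given $B\in\cI$, choose $B_i\in\cI_i$ as in \eqref{box}. Shrinking $B_i$, we may assume $B_i\subseteq\pi_i[B]$. Choose finite $G_i\subseteq B_i$ with $B_i\in\cS^i_{G_i}$, and then a finite $F\subseteq B$ with $G_i\subseteq\pi_i[F]$ for all $i<n$. Then $B\in\cS_F$, and Theorem \ref{char} applies.
\end{proof}

\section{From $\omega$-covers to dense sets}

For a separable metric space $Y$, Scheepers \cite{Sch} relates TWO's strategies in $\gfin^\alpha(\Omega,\Omega)$ on $Y$ to those in $\gfin^\alpha(\dense,\dense)$ on ${\sf C}_p(Y)$. We replace ${\sf C}_p(Y)$ by a space for which this relation needs no metrizability. The translation also preserves restrictions on TWO's memory.

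\begin{definition}
A strategy of TWO in a game of length $\omega$ is \emph{forgetful} if there is a function $r:\omega\to\omega$, with $r(n)\le n$ and $\lim_n r(n)=\infty$, such that TWO's move in inning $n$ depends only on $n$ and on ONE's moves in innings $r(n),\dots,n$.
\end{definition}

Markov strategies are forgetful. So are the $k$-Markov strategies of \cite{C1}, which use the number of the inning and the last $k$ moves of ONE.

Let $Y$ be an infinite ${\sf T}_1$-space with $|Y|\le\mathfrak c$. Let $C={}^\omega2$ be the Cantor set, and fix a surjection $\pi:C\to Y$, which need not be continuous. For a continuous $g:C\to\omega$ and a nonempty proper open set $O\subseteq Y$, define $g_O:C\to\omega+1$ by
\[
 g_O(c)=\begin{cases} g(c)&\text{if }\pi(c)\in O,\\ \omega&\text{otherwise.}\end{cases}
\]
Give $\omega+1$ the order topology, and let $X(Y)$ be the subspace of the product ${}^C(\omega+1)$ consisting of all $g_O$. This space is zero-dimensional. Each $d=g_O$ determines $O$, which we call $O_d$. We also fix a continuous $g_d$ with $d=(g_d)_{O_d}$.

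For a nonempty finite partial function $s$ from $C$ to $\omega$, let $[s]=\{d\in X(Y):s\subseteq d\}$. Then
\begin{equation}\label{basic}
 d\in[s]\iff s\subseteq g_d\ \text{ and }\ \pi[{\sf dom}(s)]\subseteq O_d.
\end{equation}
Each $s$ extends to a continuous function from $C$ to $\omega$, and each finite subset of $Y$ lies in a proper open set. So the open set $[s]$ is nonempty. As $\omega$ is dense in $\omega+1$, the sets $[s]$ form a $\pi$-base of $X(Y)$.

\begin{theorem}\label{transfer}
Let $\alpha$ be a countable ordinal. A player has a winning strategy in $\gfin^\alpha(\dense,\dense)$ on $X(Y)$ if, and only if, the same player has a winning strategy in $\gfin^\alpha(\Omega,\Omega)$ on $Y$. For $\alpha=\omega$ the equivalence also holds for Markov strategies of TWO, and for forgetful strategies of TWO.
\end{theorem}
\begin{proof}
We give two translations. Each sends ONE's moves from one game to the other, and brings TWO's replies back.

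\head{First translation.} Send an $\omega$-cover $\cU$ to $D(\cU)=\{d:O_d\in\cU\}$. This set meets each $[s]$, so it is dense. Bring a finite $F\subseteq D(\cU)$ back to $\{O_d:d\in F\}\subseteq\cU$. If $D$ is dense, then by \eqref{basic} and the surjectivity of $\pi$, the family $\{O_d:d\in D\}$ is an $\omega$-cover. So if TWO wins the play on $X(Y)$, then TWO wins the play on $Y$.

\head{Second translation.} Let $\Sigma_n$ be the set of tuples $((c_i,m_i):i\le n)$ in $(C\times\{0,\dots,n\})^{n+1}$ such that $c_i\res n=c_j\res n$ implies $m_i=m_j$. It is compact. Each of its members lists, possibly with repetitions, a finite partial function from $C$ to $\omega$. Each nonempty such function is listed by a member of $\Sigma_n$ for all large $n$.

\head{Claim:} Let $D\subseteq X(Y)$ be dense, let $n<\omega$, and let $a\subseteq Y$ be finite. There is a nonempty finite $G(D,n,a)\subseteq D$ such that $a\subseteq O_d$ for each of its members $d$, and each function listed in $\Sigma_n$ is extended by $g_d$ for one of its members $d$.

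Given $s$ listed in $\Sigma_n$, extend it to a finite $s'$ with $a\subseteq\pi[{\sf dom}(s')]$, and choose $d\in D\cap[s']$. By \eqref{basic}, $a\subseteq O_d$ and $s\subseteq g_d$. Since $g_d$ is continuous, the tuples listing a subset of $g_d$ form an open subset of $\Sigma_n$. The Claim follows by compactness.

\medskip
Put $W(D,n,a)=\bigcap\{O_d:d\in G(D,n,a)\}$, a proper open set containing $a$. Fix an injection $\xi\mapsto n_\xi$ from $\alpha$ to $\omega$. In inning $\xi$ send the dense set $D_\xi$ to the $\omega$-cover
\[
 \{W(D_\xi,n_\xi,a):a\subseteq Y\text{ finite}\}.
\]
Given a finite subfamily $\mathcal V_\xi$, choose one index $a$ for each of its members, and bring back the union $F_\xi\subseteq D_\xi$ of the corresponding sets $G(D_\xi,n_\xi,a)$.

Suppose $\bigcup_\xi\mathcal V_\xi$ is an $\omega$-cover, and consider any $[s]$. A finite set lies in infinitely many members of an $\omega$-cover, since otherwise we could enlarge it by a point outside each of them. So for infinitely many $\xi$ some member of $\mathcal V_\xi$ contains $\pi[{\sf dom}(s)]$. Choose such a $\xi$ for which $s$ is listed in $\Sigma_{n_\xi}$, and let $a$ be the chosen index of that member. Some $d\in G(D_\xi,n_\xi,a)$ has $s\subseteq g_d$, and
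\[
 \pi[{\sf dom}(s)]\subseteq W(D_\xi,n_\xi,a)\subseteq O_d.
\]
Thus $d\in F_\xi\cap[s]$. So if TWO wins the play on $Y$, then TWO wins the play on $X(Y)$.

\medskip
The first translation carries winning strategies of TWO from $X(Y)$ to $Y$, and those of ONE from $Y$ to $X(Y)$. The second does the reverse. Both use only the current inning and the moves made in it, so they preserve being Markov and being forgetful.
\end{proof}

\section{Markov strategies and forgetful strategies}

Let $\Lambda$ be the set of countably infinite ordinals. For $\delta\in\Lambda$ fix a bijection $e_\delta:\omega\to\delta$, and put
\[
 B(\delta,j)=\{e_\delta(i):j\le i<\omega\}.
\]
For fixed $\delta$ these sets are nonempty and decrease to the empty set.

\begin{lemma}\label{alternate}
For any functions $j_n:\Lambda\times\Lambda\to\omega$, $n<\omega$, there are $\xi,\eta<\omega_1$ and $\delta_{-1},\delta_0,\delta_1,\ldots\in\Lambda$ such that $B(\delta_n,j_n(\delta_{n-1},\delta_n))$ contains $\xi$ for each even $n\ge0$, and contains $\eta$ for each odd $n\ge1$.
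\end{lemma}
\begin{proof}
If $\Gamma\subseteq\Lambda$ is uncountable and $j:\Gamma\to\omega$, then $\bigcup_{\delta\in\Gamma}B(\delta,j(\delta))$ is cofinite in $\omega_1$. This is because its complement has finite intersection with each $\delta\in\Gamma$.

For odd $n$ and $\delta\in\Lambda$, choose an uncountable $\Gamma_n(\delta)\subseteq\Lambda$ on which $\gamma\mapsto j_n(\gamma,\delta)$ has a constant value $m_n(\delta)$. Choose $\eta$ in all of the countably many cofinite sets
\[
 \bigcup_{\delta\in\Lambda}B(\delta,m_n(\delta)),\qquad n\text{ odd}.
\]
For odd $n\ge 1$ choose $\delta_n$ with $\eta\in B(\delta_n,m_n(\delta_n))$. Put $\delta_{-1}=\omega$. Next choose $\xi$ in all of the cofinite sets
\[
 \bigcup_{\gamma\in\Gamma_{n+1}(\delta_{n+1})}B(\gamma,j_n(\delta_{n-1},\gamma)),\qquad n\text{ even}.
\]
For even $n$ choose $\delta_n\in\Gamma_{n+1}(\delta_{n+1})$ with $\xi\in B(\delta_n,j_n(\delta_{n-1},\delta_n))$. For odd $n$ we now have $j_n(\delta_{n-1},\delta_n)=m_n(\delta_n)$, which completes the proof.
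\end{proof}

\begin{theorem}\label{gruenhage}
Let $X\subseteq{}^C(\omega+1)$ consist of the functions obtained from a continuous function $C\to\omega$ by changing its value to $\omega$ on a nonempty countable set. On the zero-dimensional space $X$, TWO has a winning strategy in $\gfin^\omega(\dense,\dense)$, but has no forgetful winning strategy. In particular, TWO has no winning Markov strategy, and no winning $k$-Markov strategy for any $k$.
\end{theorem}
\begin{proof}
Let $Y$ be the set $C$ with the co-countable topology, and let $\pi$ be the identity. Then $X=X(Y)$. By Theorem \ref{transfer} it suffices to prove the assertions for $\gfin^\omega(\Omega,\Omega)$ on $Y$.

TWO can win even $\gone^\omega(\Omega,\Omega)$. TWO chooses only nonempty sets $U_n$, and enumerates the countable set $Y\setminus U_n$ when $U_n$ is chosen. In inning $n$ TWO makes $U_n$ contain the first $n$ listed points of $Y\setminus U_i$ for each $i<n$. Then each point lies in all but finitely many $U_n$, so TWO wins.

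Now let $\sigma$ be a forgetful strategy, with associated function $r$. Choose $0=l_0<l_1<\cdots$ so that $r(m)\ge l_n$ whenever $m\ge l_{n+1}$. Regard $\omega_1$ as a subset of $Y$. For $\delta\in\Lambda$ the family
\[
 \cU_\delta=\{Y\setminus B(\delta,j):j<\omega\}
\]
is an increasing $\omega$-cover. Consider the plays in which, for each $n$, ONE repeats a cover $\cU_{\delta_n}$ in all innings of the interval $[l_n,l_{n+1})$. The finitely many sets selected by $\sigma$ in this interval depend only on $n$, $\delta_{n-1}$ and $\delta_n$, where $\delta_{-1}$ is a dummy variable. So there is a function $j_n$ such that all of them are disjoint from $B(\delta_n,j_n(\delta_{n-1},\delta_n))$. Lemma \ref{alternate} gives a play of this kind and points $\xi,\eta$ such that each selected set omits $\xi$ or $\eta$. TWO loses this play.
\end{proof}

\section{Topological groups}

The next lemma is a variant of Telg\'arsky's theorem \cite{Te} that a metric space on which TWO has a winning strategy in the Menger game is $\sigma$-compact. Its proof follows the one in \cite{Direct}.

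\begin{lemma}\label{lift}
Let $Z$ be a ${\sf T}_3$-space on which TWO has a winning strategy in the Menger game, and let $f$ be a continuous map from $Z$ to a metric space. Then $f[Z']=f[Z]$ for some $\sigma$-compact $Z'\subseteq Z$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a winning strategy. For a finite sequence $p$ of open covers put
\[
 K_p=\bigcap_{\cU\in\open}\overline{\textstyle\bigcup\sigma(p\cat\cU)}.
\]
Given an open cover $\mathcal V$ of $Z$, choose an open cover $\cU$ whose closures refine $\mathcal V$. The finite set $\sigma(p\cat\cU)$ shows that finitely many members of $\mathcal V$ cover $K_p$. So the closed set $K_p$ is compact.

The space $Z$ is Lindel\"of, and hence so is its ${\sf F}_\sigma$-subset $\{z:f(z)\notin f[K_p]\}$. Thus there is a countable $\mathcal C_p\subseteq\open$ such that each $z$ in this subset is outside $\bigcup\sigma(p\cat\cU)$ for some $\cU\in\mathcal C_p$. Let $P$ be the countable set of finite sequences $p$ with $p(i)\in\mathcal C_{p\res i}$ for all $i$, and put $Z'=\bigcup_{p\in P}K_p$. If $f(z)\notin f[Z']$, we can recursively build a $\sigma$-play, with all its positions in $P$, that never covers $z$. This is impossible.
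\end{proof}

\begin{theorem}\label{groups}
For a non-discrete topological group $G$ with identity $e$, the following are equivalent:
\begin{enumerate}
\item TWO has a winning strategy in $\gfin^\omega(\dense,\dense)$.
\item TWO has a winning Markov strategy in $\gfin^\omega(\dense,\dense)$.
\item $G$ is separable and TWO has a winning Markov strategy in $\gfin^\omega(\Omega_e,\Omega_e)$.
\item $G$ is separable and TWO has a winning strategy in $\gfin^\omega(\Omega_e,\Omega_e)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cN\subseteq\cP(G)$ be the family of sets with nonempty interior. Complementation is a homeomorphism between $\cN$ and $\cI(\dense)$.

$(1)\Rightarrow(2)$: Any play won by TWO gives a countable dense set $E$. The set
\[
 Z=\{(N,P)\in\cN\times\cP(E):\ NN^{-1}N\cap E\subseteq P\}
\]
is closed in $\cN\times\cP(E)$, since a failure of the inclusion is witnessed by finitely many coordinates. By Theorem \ref{char}, TWO has a winning strategy in the Menger game on $\cN$. This gives one on $Z$. Indeed, given an open cover of $Z$, the compactness of $\cP(E)$ gives each point of $\cN$ a neighborhood over which $Z$ is covered by finitely many of its members. By Lemma \ref{lift} there is a $\sigma$-compact $Z'\subseteq Z$ with the same projection to $\cP(E)$ as $Z$.

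If $(N,P)\in Z$, then $N\subseteq\overline P$. To see this let $W$ be the interior of $N$. The open set $NW^{-1}W$ contains $N$, and its intersection with the dense set $E$ lies in $P$.

Given a nonempty open $U$, choose a nonempty open $V$ with $\overline{VV^{-1}V}\subseteq U$, and put $P=VV^{-1}V\cap E$. Then $(V,P)\in Z$, so $(N,P)\in Z'$ for some $N$, and $N\subseteq\overline P\subseteq U$. Consequently
\[
 \cN=\{N\cup B:\ (N,P)\in Z',\ B\subseteq G\}.
\]
This set is $\sigma$-compact, and Proposition \ref{markov} applies.

$(2)\Rightarrow(3)$: As above $G$ is separable. By Proposition \ref{markov}, the closed subset $\{(N,B):B\cap N^{-1}N=\emptyset\}$ of $\cN\times\cP(G)$ is $\sigma$-compact. Its second projection is $\cI(\Omega_e)$. Apply Proposition \ref{markov} again.

$(3)\Rightarrow(4)$ is immediate. The implication $(4)\Rightarrow(1)$ is standard (compare \cite{Sch}). TWO reserves infinitely many innings for each point $x$ of a countable dense set. In those innings TWO applies the translated strategy to ONE's dense sets with $x$ removed.
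\end{proof}

\section{The length of the games}

Following \cite{Sch}, let ${\sf tp}_{sf}(X,x)$, ${\sf tp}_{fin-ft}(X,x)$ and ${\sf tp}_{d-fin}(X)$ denote the least $\alpha$ for which TWO has a winning strategy in $\gone^\alpha(\Omega_x,\Omega_x)$, $\gfin^\alpha(\Omega_x,\Omega_x)$ and $\gfin^\alpha(\dense,\dense)$, respectively. Scheepers asks there which countable ordinals occur as ${\sf tp}_{sf}(X,x)$. He proves that infinite values of the first two functions are additively indecomposable, that is, of the form $\omega^\varepsilon$. The value $\omega^2$ is obtained in \cite{Length} and \cite{Sch} from {\sf CH} or from an HFD. For the point-open game on sets of reals, lengths were studied under {\sf CH} by Daniels and Gruenhage \cite{DG} and by Baldwin \cite{Ba}.

\begin{theorem}\label{length}
For each countably infinite additively indecomposable ordinal $\alpha$ there is an infinite zero-dimensional space $Y$ with $|Y|\le\mathfrak c$ on which TWO has a winning strategy in $\gone^\alpha(\Omega,\Omega)$, but has none in $\gfin^\beta(\Omega,\Omega)$ for any $\beta<\alpha$.
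\end{theorem}

For $\alpha=\omega$ a countably infinite discrete space will do. So fix an additively indecomposable $\alpha$ with $\omega<\alpha<\omega_1$. Our space is a tree, in the spirit of the ladder space of Pol used in \cite{Te2}.

A \emph{sequence} is a function $t$ whose domain is a countable ordinal $|t|$. A \emph{tree} is a set of sequences closed under initial segments. A \emph{limit} of a tree $R$ is a sequence of nonzero limit length all of whose proper initial segments are in $R$.

\begin{lemma}\label{tree}
There are a set $K$ and a tree $T\subseteq{}^{\le\alpha}K$ with $|T|\le\mathfrak c$, such that $t\cat k\in T$ whenever $t\in T$, $|t|<\alpha$ and $k\in K$, and such that:
\begin{itemize}
\item[(T1)] For each $h:T\to K$ there is a $y\in T$ of length $\alpha$ with $y(\xi)\ne h(y\res\xi)$ for all $\xi<\alpha$.
\item[(T2)] For each countable tree $R\subseteq T$ and each $\varphi:[R]^{<\omega}\to[K]^{<\omega}$ there is a countable $Q\subseteq T$ with the following property. If $a\in[R]^{<\omega}$ and $z_1,\dots,z_n\in T\setminus Q$ are limits of $R$, then there are proper initial segments $t_i$ of $z_i$ with
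\[
 z_i(|t_i|)\notin\varphi(a\cup\{t_1,\dots,t_n\})\quad\text{for }1\le i\le n.
\]
\end{itemize}
\end{lemma}
\begin{proof}
For each limit ordinal $\beta\le\alpha$ fix successor ordinals $\beta_n<\beta$ with $\beta=\sum_{n<\omega}\beta_n$. We shall specify certain sequences of limit length, called \emph{blocks}. The set $T$ will consist of all finite concatenations, of length at most $\alpha$, of blocks and one-term sequences. Each block of length $\beta$ will have the form $t_0\cat t_1\cat\cdots$ with $t_n\in T$ and $|t_n|=\beta_n$. Induction on the length of blocks then shows that $T$ is a tree. Note that a member of $T$ of limit length ends with a block.

\head{Case 1: $\mathfrak c\ge\aleph_2$.} Let $K=\omega_2$. We use Shelah's method for guessing clubs \cite{Sh}. Call $t$ \emph{fast in $E$} if its terms lie in $E$ and $t(\xi)>\sup\{t(\eta):\eta<\xi\}$ for all $\xi<|t|$. By recursion on $\beta\le\alpha$ we choose the blocks of length $\beta$, at most one with any given supremum, so that
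\begin{itemize}
\item[$(*_\beta)$] for each club $E\subseteq\omega_2$ some member of $T$ of length $\beta$ is fast in $E$.
\end{itemize}
At $0$ there is nothing to do. At a successor we append a large member of $E$.

Let $\beta$ be a limit. The members of $T$ of length less than $\beta$ are already determined. For $\delta<\omega_2$, at most $\aleph_1$ of them have all terms below $\delta$. Write this set as an increasing union of countable sets $P_{\delta,i}$, $i<\omega_1$. Call $\delta$ \emph{$(E,i)$-good} if there are $t_n\in P_{\delta,i}$ with $|t_n|=\beta_n$ whose concatenation is fast in $E$ and has supremum $\delta$. This property is preserved when $E$ is enlarged.

Applying the statements $(*_{\beta_n})$ successively to tails of a club $E$, we find $\delta$ and $i$ such that $\delta$ is $(E,i)$-good. An intersection of $\aleph_1$ clubs of $\omega_2$ is a club. Hence there is a single $i$ such that each club $E$ has an $(E,i)$-good ordinal. Fix this $i$, and let $A_\delta$ be the countable set of terms of members of $P_{\delta,i}$.

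We claim that there is a club $E^*$ such that, for each club $E\subseteq E^*$, some $(E^*,i)$-good $\delta$ satisfies $A_\delta\cap E^*\subseteq E$. Otherwise we can build decreasing clubs $E_\nu$, $\nu\le\omega_1$, taking intersections at limits, with $A_\delta\cap E_\nu\not\subseteq E_{\nu+1}$ for every $(E_\nu,i)$-good $\delta$. An $(E_{\omega_1},i)$-good $\delta$ is $(E_\nu,i)$-good for all $\nu$. The sets $A_\delta\cap E_\nu$ then form a strictly decreasing $\omega_1$-sequence of subsets of a countable set, which is impossible.

For each $(E^*,i)$-good $\delta$, declare one witnessing concatenation to be a block. The claim, applied to $E\cap E^*$, gives $(*_\beta)$. This completes the recursion, and $|T|\le\aleph_2$.

For (T1), let $E$ be the set of $\zeta$ with $0<\zeta<\omega_2$ such that $h(t)<\zeta$ whenever $t\in T$ has supremum less than $\zeta$. It is a club, since at most $\aleph_1$ members of $T$ are bounded by any one ordinal below $\omega_2$. A sequence given by $(*_\alpha)$ for $E$ is as required.

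For (T2), let $A$ be the set of terms of members of $R$. Its closure in $\omega_2$ is countable, so only countably many blocks have all their terms in $A$. Hence the set $Q$ of members of $T$ with all terms in $A$ is countable. Every limit of $R$ in $T$ belongs to $Q$, so (T2) holds vacuously.

\head{Case 2: $\mathfrak c=\aleph_1$.} Let $K=\omega_1\times\omega$. A \emph{pattern of type $\beta$}, for a limit $\beta\le\alpha$, is a sequence $u=(t_n:n<\omega)$ with $t_n\in{}^{\beta_n}K$. For $k\in{}^\omega\omega$ let $u[k]$ be the result of replacing, for each $n$, the second coordinate of the last term of $t_n$ by $k(n)$, and then concatenating. We call that term the $n$-th \emph{marked term}.

List all patterns in type $\omega_1$, each uncountably often. Also list $H(\omega_1)$, the set of hereditarily countable sets, in type $\omega_1$. We define blocks $y_\nu$, $\nu<\omega_1$, recursively. Let $u_\nu$ be the $\nu$-th pattern if its entries are finite concatenations of one-term sequences and earlier blocks. Otherwise let $u_\nu$ be any pattern of type $\omega$. Choose a countable $M_\nu\prec H(\omega_2)$ that includes all $M_\mu$ for $\mu<\nu$, and has as elements $u_\nu$, all $y_\mu$ for $\mu<\nu$, and the $\nu$-th member of $H(\omega_1)$. By diagonalization choose $k_\nu\in{}^\omega\omega$ so that
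\begin{equation}\label{unbounded}
 \text{for each $b:{}^{<\omega}\omega\to\omega$ in $M_\nu$ there is a $j$ with }k_\nu(j)>b(k_\nu\res j).
\end{equation}
Put $y_\nu=u_\nu[k_\nu]$. Then $|T|=\aleph_1$, and every pattern with entries in $T$ equals some $u_\nu$.

For (T1) it suffices to prove the following by induction on $\beta\le\alpha$. If $\psi$ assigns a countable subset of $\omega_1$ to each member of ${}^{<\beta}K$, then there is a $y\in T$ of length $\beta$ such that, for each $\xi<\beta$, the first coordinate of $y(\xi)$ is outside $\psi(y\res\xi)$. The zero and successor steps are immediate. For limit $\beta$ choose $t_n\in T$ of length $\beta_n$ recursively, applying the induction hypothesis to
\[
 r\mapsto\bigcup_s\psi(s\cat r).
\]
Here $s$ ranges over the countably many sequences obtained from $t_0\cat\cdots\cat t_{n-1}$ by changing the second coordinates of its $n$ marked terms. The pattern $(t_n:n<\omega)$ is some $u_\nu$, and $y_\nu$ is as required.

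For (T2), choose $\mu$ with $R,\varphi\in M_\mu$. Then $R\subseteq M_\mu$. Put $Q=T\cap M_\mu$. We argue by induction on $n$, for all $a$ at once; the case $n=0$ is trivial. Write $z_i=s_i\cat y_{\nu_i}$ with $s_i\in R$. Since $z_i\notin M_\mu$, we have $\nu_i\ge\mu$. Let $\nu$ be the largest $\nu_i$. Renumber so that, for some $m<n$, we have $\nu_i=\nu$ exactly when $i>m$. Then $z_1,\dots,z_m\in M_\nu$.

For $\tau\in{}^j\omega$ let $w_\tau$ be the part of $u_\nu[k]$ that precedes the $j$-th marked term, where $k$ is any extension of $\tau$. Put $t_i^\tau=s_i\cat w_\tau$ for $i>m$. If some $t_i^\tau$ is not in $R$, let $b(\tau)=0$. Otherwise the induction hypothesis gives proper initial segments $t_i$ of $z_i$, for $i\le m$, such that the set
\[
 c=a\cup\{t_1,\dots,t_m,t^\tau_{m+1},\dots,t^\tau_n\}
\]
satisfies $z_i(|t_i|)\notin\varphi(c)$ for $i\le m$. Let $b(\tau)$ be the least number that, for some such choice, bounds the second coordinates of the members of $\varphi(c)$.

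The function $b$ is defined from $R$, $\varphi$, $a$, $u_\nu$, the $s_i$, and $z_1,\dots,z_m$. So $b\in M_\nu$. Take $j$ as in \eqref{unbounded} and let $\tau=k_\nu\res j$. For $i>m$ the sequence $t_i^\tau$ is a proper initial segment of $z_i$, and therefore lies in $R$. The next term of $z_i$ has second coordinate $k_\nu(j)>b(\tau)$. These $t_i^\tau$, together with $t_1,\dots,t_m$ witnessing the value $b(\tau)$, are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Let $Y=\{t\in T:|t|<\alpha\}$. For $t\in Y$ let $Y_t=\{y\in Y:t\subseteq y\}$. The sets $Y_t$ and their complements generate a zero-dimensional topology. Checking subbasic sets shows that each neighborhood of $t$ contains
\[
 V(t,F)=Y_t\setminus\bigcup_{k\in F}Y_{t\cat k}
\]
for some finite $F\subseteq K$.

\head{Claim 1:} TWO has no winning strategy in $\gfin^\beta(\Omega,\Omega)$ for $\beta<\alpha$.

Additional innings do not harm TWO, and $\beta+\omega<\alpha$. So we may assume that $\beta$ is a limit. Let $\sigma$ be a strategy of TWO. For $z\in Y$ of limit length and $\xi<|z|$ put
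\[
 U_{z,\xi}=(Y\setminus Y_{z\res\xi})\cup Y_z .
\]
These are proper open sets that increase with $\xi$ and cover $Y$. So $\cU_z=\{U_{z,\xi}:\xi<|z|\}$ is an $\omega$-cover.

We define $h:T\to K$ and, for $t\in Y$ with $|t|\le\beta$, a sequence $p_t$ of $\omega$-covers of length at most $|t|$. Let $p_\emptyset=\emptyset$, and take unions along $t$ when $|t|$ is a limit. Suppose $|t|<\beta$ and $p_t$ is defined. Call $z\in Y_t$ \emph{available at $t$} if $|z|=|t|+\omega$ and each member of $\sigma(p_t\cat\cU_z)$ is a subset of $U_{z,|t|}$. If some $z$ is available, fix one, put $h(t)=z(|t|)$, and put $p_{t\cat k}=p_t\cat\cU_z$ for all $k\in K$. If none is, put $p_{t\cat k}=p_t$ for all $k$. Values of $h$ not specified in this way are arbitrary.

By (T1) there is a $y\in Y$ of length $\beta$ with $y(\xi)\ne h(y\res\xi)$ for all $\xi<\beta$. Suppose $\cU_z$ is appended at $y\res\xi$. Then $y\in Y_{z\res\xi}\setminus Y_z$, so TWO's reply to $\cU_z$ does not cover $y$.

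For each $\lambda<\beta$, a cover is appended at $y\res\xi$ for infinitely many $\xi\in[\lambda,\lambda+\omega)$. Otherwise $p_{y\res\xi}$ would be eventually constant on this interval. As TWO's replies are finite, $y\res(\lambda+\omega)$ would then be available at $y\res\xi$ for all large $\xi$ in the interval, a contradiction. Thus $p_y$ has length $\beta$. It is a full play in which $\sigma$ never covers $y$.

\head{Claim 2:} TWO has a winning strategy in $\gone^\alpha(\Omega,\Omega)$.

Write $\alpha=\omega\cdot\gamma$. Then $\gamma$ is infinite and additively indecomposable, so it is closed under natural (Hessenberg) sums. TWO divides the game into $\gamma$ consecutive rounds of $\omega$ innings, and starts round $\rho$ with a countably infinite tree $R_\rho\subseteq Y$. The tree $R_0$ is arbitrary, and at limits TWO takes unions.

During round $\rho$ TWO enlarges the tree. In each inning TWO treats a finite subset $a$ of the current tree, as follows. TWO selects a member $U_a\supseteq a$ of ONE's cover, and chooses a finite $\varphi(a)\subseteq K$ with $V(t,\varphi(a))\subseteq U_a$ for all $t\in a$. Then TWO adds to the tree all $t\cat k$ with $t\in a$ and $k\in\varphi(a)$. By bookkeeping, each finite subset of the tree $R$ obtained at the end of the round is treated exactly once in the round. Let $Q$ be given by (T2) for $R$ and $\varphi$. Let $R_{\rho+1}$ consist of all initial segments of members of $R\cup(Q\cap Y)$.

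Suppose that no selected set contains $\{y_1,\dots,y_n\}$, and consider round $\rho$. If $y_i$ has a longest initial segment $r_i$ in $R$, then by construction $y_i\in V(r_i,\varphi(c))$ for every finite $c\subseteq R$ containing $r_i$. Let $a$ be the set of these $r_i$. For each remaining $i$, let $z_i$ be the union of the initial segments of $y_i$ that lie in $R$. Then $z_i\in Y\setminus R$ is a limit of $R$.

Suppose no $z_i$ is in $Q$. Then (T2) gives proper initial segments $t_i$ of the $z_i$ such that $y_i\in V(t_i,\varphi(c))$, where $c$ is $a$ together with the $t_i$. But then $\{y_1,\dots,y_n\}\subseteq U_c$, contrary to assumption. So some $z_i$ belongs to $R_{\rho+1}\setminus R_\rho$.

Let $L_i$ be the set of limit ordinals $\lambda\le|y_i|$. Its order type $\ell_i$ is less than $\gamma$. The set $\{\lambda\in L_i:y_i\res\lambda\in R_\rho\}$ is an initial segment of $L_i$; let $\ell_i(\rho)$ be its order type. Each $\ell_i(\rho)$ is nondecreasing in $\rho$, and we have shown that in each round one of them increases. So the natural sum $\ell_1(\rho)\oplus\cdots\oplus\ell_n(\rho)$ is a strictly increasing function of $\rho<\gamma$. Yet it is bounded by $\ell_1\oplus\cdots\oplus\ell_n<\gamma$. This contradiction proves Claim 2.
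\end{proof}

\begin{theorem}\label{spectrum}
For a countably infinite ordinal $\alpha$ the following are equivalent:
\begin{enumerate}
\item $\alpha$ is additively indecomposable.
\item $\alpha={\sf tp}_{sf}(X,x)$ for some space $X$ and point $x$.
\item $\alpha={\sf tp}_{fin-ft}(X,x)$ for some space $X$ and point $x$.
\item $\alpha={\sf tp}_{d-fin}(X)$ for some space $X$.
\end{enumerate}
The spaces in {\rm (2)--(4)} can be taken zero-dimensional.
\end{theorem}
\begin{proof}
Assume (1), and take $Y$ from Theorem \ref{length}. By Theorem \ref{transfer}, $X(Y)$ witnesses (4). For (2) and (3), let $X\subseteq\cP(Y)$ be the set of open subsets of $Y$, and let $x$ be the point $Y$ of $X$. Then $\Omega_x$ is exactly the family of $\omega$-covers of $Y$.

That each of (2) and (3) implies (1) is the result of \cite{Sch} quoted above. Assume (4). Let $\delta$ be the largest additively indecomposable ordinal not exceeding $\alpha$. Then $\delta$ is infinite and $\alpha<\delta\cdot\omega$. For nonempty open $U$, let $k(U)$ be the least positive integer $k$ such that TWO has a strategy, for $\delta\cdot k$ innings against dense subsets of $X$, which ensures that $U$ is in the closure of the selected set.

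If $k(U)>1$, then some play of the first $\delta$ innings by such a strategy misses a nonempty open $V\subseteq U$. Continuing from that position shows that $k(V)<k(U)$. So the sets $U$ with $k(U)=1$ form a $\pi$-base. A maximal disjoint family of them has dense union, and it is countable because $X$ is separable. Partition $\delta$ into infinitely many sets of order type $\delta$, and devote one to each member of this family. Then TWO wins in $\delta$ innings, so $\alpha=\delta$.
\end{proof}

\section{Remarks}

\head{A.} For $\alpha>\omega$, our characterization of the spaces on which TWO has a winning strategy in $\gfin^\alpha(\dense,\dense)$ is only the duality in Theorem \ref{dual}. The proof of Theorem \ref{char} uses the fact that a position involves finitely many selected points. We do not claim versions of Theorems \ref{char} and \ref{product} for longer games.

\head{B.} Finite selections are essential in Theorem \ref{transfer}. For the space $Y$ in the proof of Theorem \ref{gruenhage}, TWO has a winning strategy in $\gone^\omega(\Omega,\Omega)$. But $X(Y)$ has no countable $\pi$-base, since that would give a Markov strategy. So TWO has no winning strategy in $\gone^\omega(\dense,\dense)$ on $X(Y)$. For this reason our method does not determine the possible lengths of $\gone^\alpha(\dense,\dense)$.

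\section{Examples}

\head{Example 1:} A zero-dimensional space of size $\aleph_1$ on which TWO has a winning strategy in the Menger game, but no forgetful one.

Let $L=\omega_1\cup\{\infty\}$, where the countable ordinals are isolated and the neighborhoods of $\infty$ are co-countable. Clontz \cite{C1} showed that TWO has a winning $2$-Markov strategy in the Menger game on $L$; see also \cite{CD}. The example is $L\times L$.

By always selecting sets that contain $\infty$, TWO wins $\gone^\omega(\Omega,\Omega)$ on $L$ as in the proof of Theorem \ref{gruenhage}. Given an open cover of $L\times L$, the proper open $U\subseteq L$ for which $U\times U$ is covered by finitely many of its members form an $\omega$-cover of $L$. So TWO has a winning strategy in the Menger game on $L\times L$.

Against a forgetful strategy, choose the intervals $[l_n,l_{n+1})$ as in that proof. In the $n$-th interval let ONE repeat
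\[
 \{(L\setminus B(\delta_n,j))\times L:j<\omega\}\quad\text{or}\quad\{L\times(L\setminus B(\delta_n,j)):j<\omega\},
\]
according as $n$ is even or odd. Lemma \ref{alternate} gives such a play that leaves a point $(\xi,\eta)$ uncovered. In particular, having a winning $2$-Markov strategy in the Menger game is not preserved by squares.

\head{Example 2:} A topological group on which TWO has a winning strategy in $\gone^\omega(\Omega_e,\Omega_e)$, but no forgetful winning strategy in $\gfin^\omega(\Omega_e,\Omega_e)$.

Let $G\subseteq\cP(C)$ be the group of countable subsets of $C$ under symmetric difference, with $e=\emptyset$. Taking complements identifies the members of $\Omega_e$ with the $\omega$-covers, by nonempty sets, of the space $Y$ in the proof of Theorem \ref{gruenhage}. That proof gives both assertions. So separability is needed for the equivalence of (3) and (4) in Theorem \ref{groups}.

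\end{document}
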